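# Classification of free Bogoljubov flows by the spectral hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all free Bogoljubov flows of infinite multiplicity up to conjugacy by an explicit measure class, the *spectral hull*. When the representation has an eigenvalue, the hull is also a complete invariant of cocycle conjugacy. This removes both the mixing hypothesis and the hypothesis $\pi_1\otimes\pi_1\cong\pi_1$ from the theorem of Keneda and Shlyakhtenko. For a class of weakly mixing representations, including those with generic spectral measure, the cocycle conjugacy class of the flow determines the representation, multiplicities included. The same proofs give classification theorems for free Araki–Woods factors.

## 1. Introduction

A *representation* $\pi$ is a strongly continuous orthogonal representation of $\mathbb R$ on a separable real Hilbert space. In the theorems, $\pi$ and $\rho$ have dimension at least 2. We write $\alpha^\pi$ for the free Bogoljubov flow on $L(\mathbb F_{\dim\pi})$, and $M_\pi$ for the free Araki–Woods factor.

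Let $\mu_\pi$ be a symmetric probability measure of the maximal spectral type of $\pi$. Its atoms are the *eigenvalues* of $\pi$. The maximal spectral type of the flow is
$$\sigma_\pi=\sum_{n\ge0}2^{-n-1}\mu_\pi^{*n}.$$
We say that $\pi$ has *infinite multiplicity* if $\pi\cong\pi^{\oplus\infty}$.

### Previous results

Keneda and Shlyakhtenko [KS] consider $\pi=(\mathbf 1\oplus\pi_1)^{\oplus\infty}$, where $\pi_1$ is mixing and $\pi_1\otimes\pi_1\cong\pi_1$. They prove that two such flows are cocycle conjugate if and only if the representations are equivalent. To my knowledge this is the best previous classification of these flows.

Their model is the work of Houdayer, Shlyakhtenko and Vaes [HSV]. There, the class of $\sigma_\pi$ is shown to be an invariant of $M_\pi$ when $\pi$ has a nonzero eigenvalue. It is a complete invariant among those $\pi$ whose continuous part also satisfies $\mu_c*\mu_c\ll\mu_c$. Isono [Is] extended the invariance statement to $q$-Araki–Woods factors.

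These results use only the invariant $\sigma_\pi$, and the convolution hypotheses are what make it complete. They do not cover weakly mixing representations. For those, only coarser tools such as Connes' $\tau$-invariant were available; see [STV] and the introduction of [HSV].

### New results

For finite measures $\kappa,\theta$ on $\mathbb R$ there is a measure $\kappa\triangleright\theta$, unique up to equivalence, such that for every finite measure $\nu$,
$$\nu\perp\kappa\triangleright\theta\iff \nu\perp\delta_y*\theta\ \text{ for $\kappa$-almost every }y. \tag{1}$$
It is constructed in Section 2. Let $\sigma_{\pi,c}$ be the continuous part of $\sigma_\pi$, and put
$$\mathfrak h_\pi=\sigma_\pi\triangleright\mu_\pi,\qquad \mathfrak m_\pi=\sigma_{\pi,c}\triangleright\mu_\pi .$$
We call $\mathfrak h_\pi$ the **spectral hull**. It satisfies $\mu_\pi\ll\mathfrak h_\pi\ll\sigma_\pi$, and either relation can be strict. The **pinned part** $\pi_{\rm pin}$ is the largest subrepresentation whose spectral type is continuous and singular to $\mathfrak m_\pi$.

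**Theorem A.** *Suppose that $\pi$ satisfies one of the following conditions.*

- **(A1)** *Its almost periodic part has dimension at least 2.*
- **(A2)** *The weak operator closure of $\pi(\mathbb R)$ contains an operator $\chi$ with $0<\|\chi\|<1$.*

*Then, for any $\rho$, every cocycle conjugacy between $\alpha^\pi$ and $\alpha^\rho$ becomes a conjugacy after composition with an inner automorphism.*

**Theorem B.** *Let $\pi,\rho$ be arbitrary.*

1. *If $\alpha^\pi$ and $\alpha^\rho$ are conjugate, then $\mathfrak h_\pi\sim\mathfrak h_\rho$ and $\mathfrak m_\pi\sim\mathfrak m_\rho$.*
2. *If they are conjugate and $\pi$ has no nonzero eigenvalue, then $\pi_{\rm pin}\cong\rho_{\rm pin}$.*
3. *If $\pi,\rho$ have infinite multiplicity and $\mathfrak h_\pi\sim\mathfrak h_\rho$, then $\alpha^\pi$ and $\alpha^\rho$ are conjugate.*

**Corollary C.**

1. *Let $\pi,\rho$ have infinite multiplicity. Suppose that $\pi$ has an eigenvalue (possibly $0$) or satisfies (A2). Then $\alpha^\pi$ and $\alpha^\rho$ are cocycle conjugate if and only if $\mathfrak h_\pi\sim\mathfrak h_\rho$.*
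2. *Let $2\le k\le\infty$. Let $\pi_1,\rho_1$ be mixing, with absolutely continuous parts that are zero or of infinite multiplicity. The flows of $\mathbf 1^{\oplus k}\oplus\pi_1$ and $\mathbf 1^{\oplus k}\oplus\rho_1$ are cocycle conjugate if and only if the singular parts of $\pi_1,\rho_1$ are equivalent representations and the absolutely continuous parts are both zero or both nonzero.*
3. *Suppose the weak closure of $\pi(\mathbb R)$ contains an injective operator of norm less than 1. Then, for any $\rho$, the flows $\alpha^\pi$ and $\alpha^\rho$ are cocycle conjugate if and only if $\pi\cong\rho$.*

Part 1 applies to $(\mathbf 1\oplus\pi_1)^{\oplus\infty}$ for **every** $\pi_1$. If $\pi_1\otimes\pi_1\cong\pi_1$, then $\mu_\pi\sim\mathfrak h_\pi\sim\sigma_\pi$, and we recover [KS]. Part 3 applies, with any multiplicity function, to the Cantor measure and to a generic symmetric measure.

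**Theorem D.** *Theorem B also holds for isomorphisms $M_\pi\cong M_\rho$ preserving the free quasi-free states, in place of conjugacies. Moreover:*

1. *If $\pi$ has a nonzero eigenvalue, then for any $\rho$ we have $M_\pi\cong M_\rho$ if and only if $\mathfrak h_\pi\sim\mathfrak h_\rho$. The same equivalence holds if $\pi$ satisfies (A2) and $\pi,\rho$ have infinite multiplicity.*
2. *If $\pi$ is as in Corollary C(3), then $M_\pi\cong M_\rho$ if and only if $\pi\cong\rho$. Furthermore, $\operatorname{Out}(M_\pi)$ is isomorphic to the group of orthogonal operators commuting with $\pi$.*

We do not settle cocycle conjugacy when both (A1) and (A2) fail, for instance when $\pi$ itself is mixing. Nor do we claim that our invariants are complete for all finite multiplicities.

The main new tool is identity (6), which compares two Fock decompositions of the same $L^2$-space. We combine it with a lemma of Host.

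## 2. Measures

Write $e_t(s)=e^{its}$. Two random variables are *quasi-independent* if their joint law is absolutely continuous with respect to some product measure, or equivalently the product of their laws. This property survives conditioning on an event of positive probability.

Given $\kappa,\theta$, let $Q$ be the image of $\kappa\times\theta$ under $(y,x)\mapsto(y,x+y)$. Put $\gamma=\kappa*\theta$, and let $Q_0=p\cdot(\kappa\times\gamma)$ be the absolutely continuous part of $Q$ with respect to $\kappa\times\gamma$. Define $\kappa\triangleright\theta$ to be the second marginal of $Q_0$.

For almost every $y$, the measure $p(y,\cdot)\gamma$ is the $\gamma$-absolutely continuous part of $\delta_y*\theta$. So Fubini's theorem gives (1) when $\nu\ll\gamma$. When $\nu\perp\gamma$, both sides of (1) are true. This proves (1).

By (1), the operation $\triangleright$ is monotone and countably additive in each variable, at the level of measure classes. Also $\delta_y\triangleright\theta=\delta_y*\theta$.

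**Lemma 2.1.**

- (a) $(\kappa_1*\kappa_2)\triangleright\theta\sim\kappa_1\triangleright(\kappa_2\triangleright\theta)$.
- (b) *Suppose the law of $(y,x)$ is $\ll\kappa\times\theta$, and $y$ is quasi-independent of $z=x+y$. Then the law of $z$ is $\ll\kappa\triangleright\theta$.*
- (c) *In the setting of (b), suppose $e_{t_n}\to f$ weak\* in $L^\infty$ of a measure dominating the laws of $x,y,z$. Then almost surely $f(z)=f(x)f(y)$ and $f(x)=f(z)\overline{f(y)}$.*

*Proof.* (a) By (1), $\nu$ is singular to either side exactly when $\nu\perp\delta_{y_1+y_2}*\theta$ for $\kappa_1\times\kappa_2$-almost every $(y_1,y_2)$.

(b) The law of $(y,z)$ is absolutely continuous with respect to both $Q$ and $\kappa\times\gamma$, hence with respect to $Q_0$.

(c) By quasi-independence, $e_{t_n}(z)=e_{t_n}(x)e_{t_n}(y)$ converges weak\* to $f(x)f(y)$ on the underlying probability space. It also converges to $f(z)$. The second identity follows in the same way from $x=z-y$. ∎

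The atoms of $\sigma=\sigma_\pi$ form the group $\Lambda$ generated by the eigenvalues of $\pi$. Write $\sigma=\sigma_a+\sigma_c$ for the atomic and continuous parts. Since $\sigma*\sigma\sim\sigma$ and $\sigma_c*\sigma\sim\sigma_c$, we have
$$\mathfrak h_\pi\sim\sigma_a*\mu_\pi+\mathfrak m_\pi,\qquad \sigma\triangleright\mathfrak h_\pi\sim\mathfrak h_\pi,\qquad \sigma_c\triangleright\mathfrak h_\pi\sim\mathfrak m_\pi. \tag{2}$$

**Lemma 2.2.** *If the absolutely continuous part $\mu_{ac}$ of $\mu_\pi$ is nonzero, then Lebesgue measure is $\ll\mathfrak m_\pi$.*

*Proof.* The support of $\sigma$ is an uncountable closed subgroup, so it is $\mathbb R$. Since $\sigma*\mu_{ac}\ll\sigma_c$, the measure $\sigma_c$ has full support too. For nonzero absolutely continuous $\nu$, the function $y\mapsto\|\nu\wedge(\delta_y*\mu_{ac})\|$ is continuous and not identically zero. Now apply (1). ∎

The next two lemmas adapt results on the circle due to Host [Ho]; see also [HMP]. We include proofs. A measure is *Rajchman* if its Fourier transform vanishes at infinity.

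**Lemma 2.3.** *If $\kappa$ is Rajchman and $\theta$ is singular to Lebesgue measure, then $\kappa\triangleright\theta=0$.*

*Proof.* We claim that every singular finite measure $\gamma$ satisfies $\gamma\perp\delta_y*\gamma$ for $\kappa$-almost every $y$. We may assume that $\gamma$ has compact support. Put
$$h_n(s)=\big(n\,\gamma([s,s+1/n])\big)^{1/2}.$$
These functions are bounded in $L^2$, are supported in a fixed compact set, and tend to $0$ almost everywhere. Hence $\|h_n\|_1\to0$, and $\hat h_n\to0$ uniformly. We have $\|\gamma\wedge(\delta_y*\gamma)\|\le\int h_n(s)h_n(s-y)\,ds$. By Plancherel's theorem,
$$\int\|\gamma\wedge(\delta_y*\gamma)\|\,d\kappa(y)\le\frac1{2\pi}\int|\hat h_n(t)|^2\,|\hat\kappa(t)|\,dt\longrightarrow0 .$$
This proves the claim.

By (1), $\nu=\kappa\triangleright\theta$ is singular. The claim for $\gamma=\theta+\nu$, together with (1), gives $\nu\perp\nu$. ∎

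**Lemma 2.4.** *If $x$, $y$ and $z=x+y$ are pairwise quasi-independent, then the law of $z$ has no singular continuous part.*

*Proof.* Suppose otherwise. After conditioning, the law of $z$ is singular continuous.

Let $\mathcal I$ be the σ-algebra of events that are, modulo null sets, both $x$-measurable and $z$-measurable. Suppose $\mathcal I$ has no atom. A partition into $n$ events of $\mathcal I$ of probability $1/n$ shows that the law of $(x,z)$ is carried by a set of measure at most $1/n$ for the product of the marginals. As $n$ is arbitrary, this contradicts quasi-independence. So we may condition on an atom and assume that $\mathcal I$ is trivial.

Let $\gamma$ be the sum of the three laws, and let $Z$ be the weak\* closure of $\{e_t:t\in\mathbb R\}$ in $L^\infty(\gamma)$. For $f\in Z$, Lemma 2.1(c) shows that each of $|f(x)|,|f(y)|,|f(z)|$ is the product of the other two. They are at most 1, so they are equal and take values in $\{0,1\}$. Since $\mathcal I$ is trivial, either $f=0$ or $|f|=1$.

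Thus $G=Z\setminus\{0\}$ is the closure of $\{e_t\}$ in the unitary group of $L^\infty(\gamma)$, and it is locally compact. By Weil's lemma [HR, Theorem 9.1], either $G$ is compact, or $t\mapsto e_t$ is a topological isomorphism onto $G$.

In the first case the representation on $L^2(\gamma)$ is almost periodic, so $\gamma$ is atomic. This is a contradiction. In the second case $e_t\to0$ weak\* as $|t|\to\infty$, so the law of $-y$ is Rajchman. Lemmas 2.1(b) and 2.3, applied to $x=z+(-y)$, then show that the law of $x$ is zero. This is again a contradiction. ∎

## 3. Fock space

We treat flows and free Araki–Woods factors together, using a parameter $\varepsilon\in\{0,1\}$. For flows, take $\varepsilon=0$; then $S=F=J$ below. The facts recalled here are in [VDN, Sh97]. Inner products are linear in the first variable.

Let $H$ and $K$ be the complexified spaces of $\pi$ and $\rho$. Write $H=H_{ap}\oplus H_c$ for the almost periodic and continuous parts. On the full Fock space $\mathcal F(H)$, with vacuum $\Omega$, put
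$$U_t=\mathcal F(\pi_t)=e^{itD},\qquad J(\xi_1\otimes\cdots\otimes\xi_n)=\bar\xi_n\otimes\cdots\otimes\bar\xi_1,$$
$$S=Je^{\varepsilon D/2},\qquad F=S^*=Je^{-\varepsilon D/2}.$$
The operators $J,S,F$ commute with $U_t$. A vector is *band-limited* if its spectral measure has compact support. Let $\ell,r$ be the left and right creation operators. For band-limited $\xi\in H$, put
$$W(\xi)=\ell(\xi)+\ell(S\xi)^*,\qquad W'(\xi)=r(\xi)+r(F\xi)^*.$$

The $W(\xi)$ generate a von Neumann algebra $M=\Gamma(H)$ in standard form, with Tomita operator $S$. The $W'(\xi)$ generate $M'$. Put $\alpha_t=\operatorname{Ad}U_t$. For $\varepsilon=0$ this is the flow $\alpha^\pi$. For $\varepsilon=1$ it is the modular flow of the free quasi-free state on $M_\pi$.

Direct sums give free products. Equivariant real isometries induce embeddings with vacuum-preserving conditional expectations.

From now on, a *conjugacy* is an isomorphism that preserves the vacuum states and intertwines the flows. The first condition is automatic for $\varepsilon=0$. For $\varepsilon=1$ it implies the second.

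For $a=\eta_1\otimes\cdots\otimes\eta_n$ with band-limited $\eta_i$, the Wick word
$$W(a)=\sum_{k=0}^n\ell(\eta_1)\cdots\ell(\eta_k)\,\ell(S\eta_{k+1})^*\cdots\ell(S\eta_n)^*$$
is the element of $M$ with $W(a)\Omega=a$. Such vectors, together with $\Omega$, span a core for $S$.

The following is a form of Voiculescu's dual system identity [Vo].

**Lemma 3.1.** *Let $\xi\in H$ and $n\ge0$. For $y\in M'$, $a\in\operatorname{Dom}S$ and $b\in H^{\otimes n}$,*
$$\langle[y,\ell(\xi)]b,Sa\rangle=\langle a\otimes\xi\otimes b,\,y^*\Omega\rangle. \tag{3}$$
*For $x\in M$, $c\in H^{\otimes n}$ and $b\in\operatorname{Dom}F$,*
$$\langle[x,r(\xi)]c,b\rangle=\langle c\otimes\xi\otimes Fb,\,x^*\Omega\rangle. \tag{4}$$

*Proof.* Both sides of (3) are continuous in $a$ for the graph norm of $S$, and they agree for $a=\Omega$. So let $a=a_0\otimes\eta$ be an elementary tensor of band-limited vectors. The Wick formula gives
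$$W(a)\ell(\xi)b=a\otimes\xi\otimes b+\langle\xi,S\eta\rangle W(a_0)b.$$
Since $Sa=W(a)^*\Omega=S\eta\otimes Sa_0$, we have
$$\langle y\ell(\xi)b,Sa\rangle=\langle W(a)\ell(\xi)b,y^*\Omega\rangle,\qquad \langle\ell(\xi)yb,Sa\rangle=\langle\xi,S\eta\rangle\langle W(a_0)b,y^*\Omega\rangle .$$
Subtracting gives (3). Formula (4) is its mirror image, obtained by exchanging $(M,\ell,S)$ with $(M',r,F)$. ∎

## 4. Invariants of conjugacy

Fix a conjugacy and use it to identify $M=\Gamma(H)=\Gamma(K)$. The space $\mathcal L=L^2(M)$ then has two Fock decompositions, $\mathcal F(H)$ and $\mathcal F(K)$, with the same $\Omega,U,J,S,F$. In particular, $\sigma:=\sigma_\pi\sim\sigma_\rho$. Write $\otimes_H$ and $\otimes_K$ for the two concatenations. **In this section $\ell$ refers to $\mathcal F(H)$, and $r$ refers to $\mathcal F(K)$.**

On $\mathbb R^3$ use coordinates $(u,x,v)$, and put $z=u+x+v$. Let $\omega_1,\omega_2,\omega_3$ be the probability measures under which, respectively,
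$$(x,v,z),\qquad(u,v,z),\qquad(u,x,z)$$
has law $\sigma\times\sigma\times\sigma$.

For $\zeta\in K$, let $\zeta_n$ be its component in $H^{\otimes n}$. Let $P_n\ll\mu_\pi^{\times n}$ be the spectral measure of $\zeta_n$ for the representation $\pi_{t_1}\otimes\cdots\otimes\pi_{t_n}$ of $\mathbb R^n$. On $\mathbb R^n$ put
$$u_k=x_1+\dots+x_{k-1},\qquad v_k=x_{k+1}+\dots+x_n. \tag{5}$$

**Proposition 4.1.** *For $\zeta\in K$ and $1\le k\le n$, the image of $P_n$ under $(u_k,x_k,v_k)$ is $\ll\omega_1+\omega_2+\omega_3$.*

*Proof.* Take band-limited vectors
$$a\in K^{\otimes j},\qquad\xi\in H,\qquad b\in H^{\otimes l},\qquad\zeta\in K.$$
Note that $a$ is homogeneous for one decomposition and $b$ for the other. From $W'(\zeta)^*=r(\zeta)^*+r(F\zeta)$ and $\ell(\xi)=W(\xi)-\ell(S\xi)^*$ we get
$$[W'(\zeta)^*,\ell(\xi)]=[r(F\zeta),\ell(\xi)]+[W(\xi)^*,r(\zeta)]^*-[\ell(S\xi),r(\zeta)]^* .$$
Apply this to $b$ and pair with $Sa$. Using (3) in $\mathcal F(H)$ and (4) in $\mathcal F(K)$, we obtain
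$$\begin{aligned}\langle a\otimes_H\xi\otimes_Hb,\zeta\rangle={}&\langle[r(F\zeta),\ell(\xi)]b,\,Sa\rangle\\&+\langle\xi,\,Sa\otimes_K\zeta\otimes_KFb\rangle\\&-\langle b,\,[\ell(S\xi),r(\zeta)]Sa\rangle .\end{aligned}\tag{6}$$

Each of these four terms pairs one vector with the image of the tensor product of the other three under a *bounded equivariant operator on a Hilbert tensor product*. Indeed:

- On the left, the operator is the isometric concatenation $T:\mathcal L\otimes H\otimes H^{\otimes l}\to\mathcal L$.
- In the second term on the right, it is the isometric concatenation $K^{\otimes j}\otimes K\otimes\mathcal L\to\mathcal L$.
- Each commutator is, up to sign, the difference of the two isometries $H\otimes\mathcal L\otimes K\to\mathcal L$ given by $(\xi\otimes_Hc)\otimes_K\zeta$ and $\xi\otimes_H(c\otimes_K\zeta)$.

Replace $a,\xi,b$ by $U_{t_1}a,U_{t_2}\xi,U_{t_3}b$. The left side of (6) becomes $\int e^{i(t_1u+t_2x+t_3v)}\,dm$, where
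$$m(B)=\langle T\,E(B)(a\otimes\xi\otimes b),\zeta\rangle$$
and $E$ is the joint spectral resolution on $\mathcal L\otimes H\otimes H^{\otimes l}$.

By equivariance, the first term on the right becomes
$$\langle T_1(U_{t_2-t_1}\xi\otimes U_{t_3-t_1}b\otimes U_{-t_1}F\zeta),Sa\rangle$$
with $T_1$ bounded. By the spectral theorem and the symmetry of $\sigma$, this equals
$$\int e^{i(t_1(z-x-v)+t_2x+t_3v)}\,dm_1(x,v,z)$$
for a finite complex measure $m_1\ll\sigma^{\times3}$. So it is the Fourier transform of a measure $\ll\omega_1$. In the same way, the other two terms are Fourier transforms of measures $\ll\omega_2$ and $\ll\omega_3$. By uniqueness of Fourier transforms, $m\ll\omega_1+\omega_2+\omega_3$.

Let $B$ be a null set for $\omega_1+\omega_2+\omega_3$. As $j$ varies, the tensors $a\otimes\xi\otimes b$ above are total in $\mathcal L\otimes H\otimes H^{\otimes l}$. Hence $E(B)T^*\zeta=0$ for band-limited $\zeta\in K$, and by continuity for all $\zeta\in K$. Take $l=n-k$ and project the first tensor factor onto $H^{\otimes(k-1)}$. This gives $E(B)\zeta_n=0$. ∎

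**Proposition 4.2.** *If the spectral measure of $\zeta\in K$ is singular continuous and singular to $\mathfrak m_\pi$, then*
$$\zeta\in\mathcal F(H_{ap})\otimes_H H_c\otimes_H\mathcal F(H_{ap}).$$

*Proof.* Under $P_n$, the distribution of $z=x_1+\dots+x_n$ is dominated by the spectral measure of $\zeta$. So $\zeta_0=0$, and $P_n$-almost everywhere some $x_j$ lies outside $\Lambda$. We must show that only one does.

Suppose not. By Proposition 4.1 and successive conditioning, there is a probability measure $P\ll P_n$ with two properties:

- almost surely, at least two coordinates lie outside $\Lambda$;
- for each $k$ there is $i(k)\in\{1,2,3\}$ such that the law of $(u_k,x_k,v_k)$ is $\ll\omega_{i(k)}$.

Suppose $i(k)=2$. Then $y=u_k+v_k$ is quasi-independent of $z$. The law of $(y,x_k)$ is $\ll\sigma_c\times\mu_\pi$, because $P\ll\mu_\pi^{\times n}$ and some coordinate other than $x_k$ lies outside $\Lambda$. By Lemma 2.1(b), the law of $z$ is $\ll\mathfrak m_\pi$. This contradicts the hypothesis, so every $i(k)$ is 1 or 3.

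If $i(k)=1$, then $x_k+v_k$ is quasi-independent of $z$. If $i(k)=3$, then $u_k+x_k$ is quasi-independent of $z$. A variable with continuous law is not quasi-independent of itself. Therefore $i(1)=3$ and $i(n)=1$.

Choose $k$ with $i(k)=3$ and $i(k+1)=1$. Then $x_1+\dots+x_k$, $x_{k+1}+\dots+x_n$ and their sum $z$ are pairwise quasi-independent. This contradicts Lemma 2.4. ∎

**Proof of Theorem B(1).** We show that each of the three parts of $\mu_\rho$ is $\ll\mathfrak h_\pi$.

*Atomic part.* If $\mu_\rho$ has an atom, then $U$ has an eigenvector orthogonal to $\Omega$, so $\mu_\pi$ has an atom. By (2), $\mathfrak h_\pi$ then charges every point of $\Lambda$. All atoms of $\mu_\rho$ lie in $\Lambda$.

*Absolutely continuous part.* By Lemma 2.2 we may assume that $\mu_\pi$ is singular. Let $K_s\subset K$ be the part with singular spectrum. The spectrum on $\mathcal F(K)\ominus\mathcal F(K_s)$ is absolutely continuous, so $H\subset\mathcal F(K_s)$. The conditional expectation onto $\Gamma(K_s)$ therefore fixes every generator $W(\xi)$, $\xi\in H$. Hence $\Gamma(K_s)=M$ and $K_s=K$.

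*Singular continuous part.* Let $\zeta\in K$ have a singular continuous spectral measure $\nu\perp\mathfrak h_\pi$. By Proposition 4.2, $\nu\ll\sigma_a*\mu_\pi\ll\mathfrak h_\pi$. Thus $\zeta=0$.

So $\mu_\rho\ll\mathfrak h_\pi$. By (2), $\mathfrak h_\rho\ll\sigma\triangleright\mathfrak h_\pi\sim\mathfrak h_\pi$. By symmetry the hulls are equivalent. The last relation in (2) gives $\mathfrak m_\pi\sim\mathfrak m_\rho$. ∎

**Proof of Theorem B(2).** Here $\Lambda=\{0\}$, and $N=M^\alpha=\Gamma(H_{ap})=\Gamma(K_{ap})$ is tracial. By Lemma 2.2, $K_{\rm pin}$ has singular continuous spectrum. Proposition 4.2 and $\mathfrak m_\pi\sim\mathfrak m_\rho$ give
$$K_{\rm pin}\subset L^2(N)\otimes_HH_{\rm pin}\otimes_HL^2(N).$$
The right side is the closed $N$-bimodule generated by $H_{\rm pin}$. By symmetry,
$$L^2(N)\otimes_HH_{\rm pin}\otimes_HL^2(N)=L^2(N)\otimes_KK_{\rm pin}\otimes_KL^2(N). \tag{7}$$
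On each side, $U$ acts only on the middle factor and commutes with $N\bar\otimes N^{op}$. Disintegrate over the spectrum of $U$. The Murray–von Neumann dimension of a fibre over $N\bar\otimes N^{op}$ equals the multiplicity of $\pi_{\rm pin}$ there, and also that of $\rho_{\rm pin}$. So the spectral types and the multiplicity functions agree. ∎

## 5. Constructing conjugacies

Put $N=\Gamma(H)$ and $\mathcal L=\mathcal F(H)$. For the complexified space $E$ of another representation, let
$$X_E=\mathcal L\otimes E\otimes\mathcal L\subset\mathcal F(H\oplus E).$$
This is an $N$-bimodule, invariant under $U$ and $J$. The next lemma is an equivariant form of the functoriality of operator-valued semicircular systems [Sh99].

**Lemma 5.1.** *If there is an equivariant $N$-bimodular unitary $u:X_E\to X_{E'}$, then the flows on $\Gamma(H\oplus E)$ and $\Gamma(H\oplus E')$ are conjugate.*

*Proof.* Choose $c\in\mathbb T$ such that $-c^2$ is not an eigenvalue of the unitary $u^*JuJ$. Then $cu+\bar cJuJ$ is injective with dense range. It is equivariant and bimodular, and it commutes with $J$. Replace $u$ by its polar part. Now $u$ commutes with $J$, and hence with $S$.

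We have $\mathcal F(H\oplus E)=\mathcal L\oplus\bigoplus_{n\ge1}X_E^{\otimes_Nn}$. So $u$ induces a unitary $\tilde u=1\oplus\bigoplus u^{\otimes_Nn}$ onto $\mathcal F(H\oplus E')$. It fixes $\Omega$ and commutes with $N$.

For a left bounded vector $v$, let $L(v)$ be the operator $v\otimes_N\,\cdot\,$. For band-limited $\xi\in E$ we have $\ell(\xi)=L(\xi)$. Therefore
$$\tilde uW(\xi)\tilde u^*=L(v)+L(Sv)^*,\qquad v=u\xi .$$

We check that this operator belongs to $\Gamma(H\oplus E')$. It commutes with $JNJ$. For band-limited $\eta\in E'$, its commutator with $W'(\eta)$ vanishes on $\mathcal L^\perp$. On $\mathcal L$ the commutator is $L(Sv)^*r(\eta)-r(F\eta)^*L(v)$, which maps into $\mathcal L$. For $a',b'\in JNJ$, its matrix coefficient at $(a'\Omega,b'\Omega)$ is
$$\langle y\Omega,Sv\rangle-\langle v,y^*\Omega\rangle,\qquad y=b'^*W'(\eta)a'\in\Gamma(H\oplus E')'.$$
This is zero because $S^*y\Omega=y^*\Omega$.

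Thus $\tilde u\,\Gamma(H\oplus E)\,\tilde u^*\subset\Gamma(H\oplus E')$, and equality follows by symmetry. The isomorphism fixes $N$ and sends $W(\xi)$ to the element whose value at $\Omega$ is $u\xi$. It therefore intertwines the flows. ∎

For unitary representations of $\mathbb R$ on $E$ and $E'$, write $E\precsim E'$ if there is an equivariant isometry $E\otimes\mathcal L\to E'\otimes\mathcal L$ commuting with $1\otimes N'$. This relation is transitive, respects countable direct sums, and holds for subrepresentations. We let $\mathbb R$ act on $L^2(\theta)$ by multiplication by $e_t$.

**Lemma 5.2.** *If $\pi$ has infinite multiplicity, then $L^2(\mu_\pi\triangleright\theta)\precsim L^2(\theta)^{\oplus\infty}$ for every finite measure $\theta$.*

*Proof.* By countable additivity, it suffices to treat $\nu=\kappa\triangleright\theta$, where $\kappa=\mu_\pi|_{[-R,R]}$.

Let $q(y,\cdot)$ be a jointly Borel density of the $\theta$-absolutely continuous part of $\delta_{-y}*\nu$. Define contractions $T_y:L^2(\nu)\to L^2(\theta)$ by
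$$(T_yf)(x)=q(y,x)^{1/2}f(x+y).$$
Then $T_ye_t=e^{ity}e_tT_y$. Moreover, $T_yf=0$ if and only if $|f|^2\nu\perp\delta_y*\theta$.

Define bounded equivariant operators
$$A:L^2(\nu)\to L^2(\theta)\otimes L^2(\kappa),\qquad (Af)(y)=T_yf,$$
$$B:L^2(\theta)\to L^2(\nu)\otimes L^2(\kappa),\qquad (Bh)(y)=e^{-\varepsilon y/2}\,T_{-y}^*h.$$
If $Af=0$, then (1) gives $|f|^2\nu\perp\nu$. So $A$ is injective.

By infinite multiplicity, there are equivariant isometries $\iota_j:L^2(\kappa)\to H$, $j\ge1$, with orthogonal ranges, that carry the conjugation $k\mapsto\overline{k(-\,\cdot)}$ to that of $H$. Using $H\otimes\mathcal L\subset\mathcal L$, set
$$A_j=((1\otimes\iota_j)A)\otimes1_{\mathcal L},\qquad B_j=((1\otimes\iota_j)B)\otimes1_{\mathcal L},$$
$$Y_j=A_j+B_j^*:\ L^2(\nu)\otimes\mathcal L\to L^2(\theta)\otimes\mathcal L .$$

Fix $f\in L^2(\nu)$ and $h\in L^2(\theta)$. The corresponding slice of $Y_j$ is $\ell(\iota_jk)+\ell(\iota_jk')^*$, where
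$$k(y)=\langle T_yf,h\rangle,\qquad k'(y)=e^{-\varepsilon y/2}\,\overline{k(-y)}.$$
Since $\iota_jk'=S\iota_jk$, this slice is $W(\iota_jk)\in N$. So $Y_j$ commutes with $1\otimes N'$. It is also equivariant.

Suppose $Y_j\eta=0$ for all $j$. The $B_j$ are uniformly bounded and have orthogonal ranges. Hence
$$\|(A\otimes1)\eta\|=\|A_j\eta\|=\|B_j^*\eta\|\longrightarrow0,$$
and $\eta=0$. The column operator $(2^{-j}Y_j)_j$ is therefore injective. Its polar part is the required isometry. ∎

**Proof of Theorem B(3).** By Lemmas 5.2 and 2.1(a) and induction,
$$L^2(\mu_\pi^{*n}\triangleright\mu_\pi)\precsim L^2(\mu_\pi)^{\oplus\infty}\cong H\qquad(n\ge0).$$
Since $\mu_\rho\ll\mathfrak h_\pi$, taking direct sums gives $K^{\oplus\infty}\precsim H$.

Thus the equivariant right $N$-module $H\otimes\mathcal L$ has $(K\otimes\mathcal L)^{\oplus\infty}$ as a direct summand. It is therefore isomorphic to $(H\oplus K)\otimes\mathcal L$. Tensoring on the left with $\mathcal L$ gives $X_H\cong X_{H\oplus K}$.

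By Lemma 5.1, the flow of $\pi\cong\pi\oplus\pi$ is conjugate to that of $\pi\oplus\pi\oplus\rho\cong\pi\oplus\rho$. By symmetry, so is the flow of $\rho$. ∎

## 6. From cocycle conjugacy to conjugacy

We prove Theorem A. Under (A2), the proof covers both values of $\varepsilon$.

Use the cocycle conjugacy to identify $M=\Gamma(H)=\Gamma(K)$. The two flows are then $\alpha_t$ and $\beta_t=\operatorname{Ad}w_t\circ\alpha_t$, with $w_{s+t}=w_s\alpha_s(w_t)$. The definition in [KS] omits the cocycle identity. This makes no difference, since $M$ is a factor and scalar 2-cocycles on $\mathbb R$ are coboundaries.

By uniqueness of the standard form, identify both Fock spaces with $\mathcal L=L^2(M)$. They have the same $J$. Denote their vacua by $\Omega,\Omega'$ and their unitary groups by $U,U'$. Write $\eta y=Jy^*J\eta$. Then $U'_t=w_tJw_tJU_t$. Define unitary representations
$$V_t=w_tU_t,\qquad\bar V_t=JV_tJ,\qquad\text{so that}\qquad\bar V_t\eta=(U_t\eta)w_t^*=w_t^*U'_t\eta .$$
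As in [HSV, KS], the aim is to find a partial isometry intertwining the flows. We obtain it from an eigenvector of $V$.

The first lemma is an Akemann–Ostrand type argument, as in [Oz].

**Lemma 6.1.** *Suppose $\pi_{t_n}\to\chi$ and $V_{t_n}\to0$ weakly. Then*
$$f(x\otimes y)=\langle\mathcal F(\chi)y\Omega,x^*\Omega\rangle$$
*extends to a state on $M\otimes_{\min}M'$.*

*Proof.* Put $\eta_n=Jw_{t_n}J\Omega$. For $x\in M$ and $y\in M'$,
$$f(x\otimes y)=\lim_n\langle xU_{t_n}yU_{t_n}^*\Omega,\Omega\rangle=\lim_n\langle xU'_{t_n}yU'^*_{t_n}\eta_n,\eta_n\rangle .$$

In this proof, $\ell$ and $r$ both refer to $\mathcal F(K)$. On a Hilbert space ultrapower of $\mathcal L$, represent $\mathcal T=C^*(\ell(K))$ by $\lambda(T)=(T)_n$. Represent $C^*(r(K))$ by $\lambda'(T)=(U'_{t_n}TU'^*_{t_n})_n$.

Let $\mathcal K$ be the closed span of the vectors $(a\otimes_KU'_{t_n}b)_n$, where $a,b$ are elementary tensors or $\Omega'$. This space reduces $\lambda$ and $\lambda'$, because the scalars $\langle\rho_{t_n}\zeta',\zeta\rangle$ converge along the ultrafilter. We have $[\ell(\zeta),r(\zeta')]=0$, and $[\ell(\zeta)^*,r(\zeta')]$ is a multiple of the projection onto $\Omega'$. So $\lambda$ and $\lambda'$ commute on $\mathcal K^\perp$.

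Let $\mathcal A\subset\mathcal T$ be the unital C\*-algebra generated by the $W(\zeta)$, $\zeta\in K$. By the Wick formula and induction on length, $\mathcal K$ is the closed span of the vectors $(xU'_{t_n}y\Omega')_n$ with $x\in\mathcal A$ and $y\in J\mathcal AJ$. Now
$$\langle xU'_{t_n}y\Omega',\eta_n\rangle=\langle V_{t_n}y\Omega',x^*\Omega\rangle\longrightarrow0 .$$
Hence $(\eta_n)_n\in\mathcal K^\perp$. The Cuntz–Toeplitz algebra $\mathcal T$ is nuclear, so $f$ is min-continuous on $\mathcal A\odot J\mathcal AJ$.

Finally, $\mathcal A$ is exact and $f$ is separately normal. A separately normal state that is min-continuous on the algebraic tensor product of two weakly dense C\*-subalgebras, one of them exact, is min-continuous on that of the von Neumann algebras [BO, Lemma 9.2.9 and Theorem 9.3.1]. ∎

### Proof under (A1), for $\varepsilon=0$

Each two-dimensional rotation subrepresentation gives a circular eigenoperator. Its polar decomposition consists of a Haar unitary eigenoperator and a free, invariant, diffuse positive part [VDN]. Hence $\Gamma(H_{ap})=L(G)$ for a free group $G$ of rank at least 2, with $\alpha_t(u_g)=e^{itc(g)}u_g$ for a homomorphism $c:G\to\mathbb R$. The kernel of $c$ is a nonabelian free group. So $M^\alpha=L(\ker c)$ is a II$_1$ factor.

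Suppose $V$ has no eigenvector. By Wiener's theorem, its matrix coefficients tend to $0$ in density. The set of $t$ for which $\pi_t$ almost fixes a given finite subset of $H_{ap}$ has positive lower density. So there is a sequence with $V_{t_n}\to0$ and $\pi_{t_n}\to\chi$ weakly, where $\chi=1$ on $H_{ap}$.

The state of Lemma 6.1 then satisfies $f(u_g\otimes Ju_gJ)=1$ for all $g\in G$. But $g\mapsto u_g\otimes Ju_gJ$ is a multiple of the regular representation. This contradicts the nonamenability of $G$.

So $V$ has an eigenvector. After multiplying $w$ by a character, we may assume it is invariant. Its polar part $v\ne0$ satisfies
$$w_t\alpha_t(v)=v. \tag{8}$$
Thus $M^\alpha$ and $M^\beta$ have isomorphic nonzero corners. In particular $M^\beta$ is nonabelian. Hence $\dim K_{ap}\ge2$, and $M^\beta$ is a factor too.

Consider the flow $\operatorname{Ad}(\operatorname{diag}(1,w_t))\circ\alpha_t$ on $M_2(M)$. Its fixed point algebra has diagonal corners $M^\alpha$ and $M^\beta$, and a nonzero off-diagonal corner. So it is a finite factor. The two diagonal projections have equal trace, and are therefore equivalent in it. This gives a unitary $v$ satisfying (8). Then $\beta_t\circ\operatorname{Ad}v=\operatorname{Ad}v\circ\alpha_t$. ∎

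### Proof under (A2)

Since $\|\chi\|<1$, we have $H_{ap}=0$. Take $t_n$ such that $\pi_{t_n}\to\chi$ and $V_{t_n}\to Y$ weakly.

**Step 1: $Y\ne0$.** The operator $\chi$ is a nonzero Borel function of the generator of $\pi$. Choose $R,\delta>0$ such that the spectral subspace of $\{s\in[-R,R]:|\chi(s)|\ge\delta\}$ is nonzero. It is infinite dimensional because $\mu_\pi$ is continuous.

Take orthonormal vectors $\xi_1,\dots,\xi_d$ in this subspace, and put $\eta_i=(\chi/|\chi|)\xi_i$. Let
$$T=\sum_{i=1}^d W(\eta_i)^*\otimes W'(\xi_i).$$
The functional of Lemma 6.1 satisfies $f(T)=\sum\langle\chi\xi_i,\eta_i\rangle\ge\delta d$.

On the other hand, $\|W(\eta_i)\|\le1+e^{R/2}$. The Gram matrices of $(\xi_i)$ and $(F\xi_i)$ have norms at most $1$ and $e^R$. Since $r(\xi)^*r(\xi')=\langle\xi',\xi\rangle$, it follows that $\|T\|_{\min}\le(1+e^{R/2})^2\sqrt d$. If $Y$ were zero, this would contradict Lemma 6.1 for large $d$.

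**Step 2: an invariant vector in a dilation.** The weak closure of $\{\pi_t\oplus V_t\}$ is a semigroup closed under adjoints. Replace $\chi\oplus Y$ by a high power of $\chi^*\chi\oplus Y^*Y$, and change $t_n$ accordingly. We may then assume $0\le\chi\le\frac12$, and still $Y\neq0$.

Define equivariant real isometries $H\to H^{\oplus3}$ by
$$j_1\xi=(\xi,0,0),\qquad j_2\xi=(0,\xi,0),\qquad j_0\xi=\big(\chi\xi,\ \chi\xi,\ (1-2\chi^2)^{1/2}\xi\big).$$
They induce embeddings $\phi_i:M\to\tilde M=\Gamma(H^{\oplus3})$. Let $\tilde\alpha,\tilde U$ be the flow and unitary group of $\tilde M$. On $L^2(\tilde M)$ define representations
$$R^{ik}_t\eta=\phi_i(w_t)\,(\tilde U_t\eta)\,\phi_k(w_t)^*.$$
We claim that $R^{10}$ has a nonzero invariant vector.

Since $j_1^*j_0=\chi$, for $x,y\in M$ we have
$$\langle\phi_1(x)\Omega\phi_0(y),\Omega\rangle=\langle\mathcal F(\chi)(\Omega y),x^*\Omega\rangle=\lim_n\langle x\Omega\alpha_{t_n}(y),\Omega\rangle .$$
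Hence $\|\sum\phi_1(x_i)\Omega\phi_0(y_i)\|=\lim_n\|\sum x_i\Omega\alpha_{t_n}(y_i)\|$. So the formula
$$g(\phi_1(x)\Omega\phi_0(y))=\lim_n\langle x\Omega\alpha_{t_n}(y)w_{t_n}^*,\Omega'\rangle=\langle JYJ(\Omega y),x^*\Omega'\rangle$$
defines a bounded linear functional on the closed span of $\phi_1(M)\Omega\phi_0(M)$. It is nonzero because $Y\neq0$.

The operator $R^{10}_t$ replaces $(x,y)$ by $(w_t\alpha_t(x),\alpha_t(y)w_t^*)$. This amounts to applying $\bar V_t$ to both $\Omega y$ and $x^*\Omega'$. Since $\bar V_t$ commutes with $JYJ$, the functional $g$ is invariant. The vector representing $g$ proves the claim.

**Step 3: $V$ has an eigenvector.** This step is a version of Popa's malleability argument [Po]. Suppose $V$ has no eigenvector. Then no tensor product of $V$ with another representation has a nonzero invariant vector.

Splitting off maximal initial and final segments of words gives equivariant decompositions
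$$L^2(\tilde M)\ominus\mathcal F(j_0H)=\mathcal F(j_0H)\otimes\mathcal E\otimes\mathcal F(j_0H),$$
$$L^2(\tilde M)=\mathcal F(j_1H)\otimes\mathcal E'\otimes\mathcal F(j_2H).$$
On these spaces, $R^{00}$ and $R^{12}$ respectively have the form $V\otimes(\,\cdot\,)\otimes\bar V$. So every $R^{00}$-invariant vector lies in $\mathcal F(j_0H)$, and $R^{12}$ has no nonzero invariant vector.

Let $\eta=v|\eta|$ be the polar decomposition of a nonzero $R^{10}$-invariant vector. By uniqueness, $|\eta|$ is $R^{00}$-invariant and
$$\phi_1(w_t)\,\tilde\alpha_t(v)\,\phi_0(w_t)^*=v.$$
Let $\varsigma$ be the automorphism of $\tilde M$ exchanging the first two copies of $H$. Then $\varsigma\phi_0=\phi_0$ and $\varsigma\phi_1=\phi_2$, so
$$\phi_2(w_t)\,\tilde\alpha_t(\varsigma(v))\,\phi_0(w_t)^*=\varsigma(v).$$
Therefore $\eta\,\varsigma(v)^*$ is $R^{12}$-invariant, and so it is zero.

However, $|\eta|\in\mathcal F(j_0H)$, so $\varsigma$ fixes the support $v^*v$ of $|\eta|$. Then $\eta\,\varsigma(v)^*\varsigma(v)=\eta\ne0$. This is a contradiction.

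**Step 4: conclusion.** Multiply $w$ by a character so that $V$ has a nonzero invariant vector. Its polar part $v$ satisfies (8). Since $M^\alpha=\mathbb C$, we have $v^*v=1$. If $\varepsilon=0$, then $v$ is unitary and we are done.

Let $\varepsilon=1$. We use [HSV, Theorem A]: if $M_\pi\cong M_\rho$ and one of the representations has a nonzero eigenvalue, then some isomorphism preserves the free quasi-free states. Since $U$ has no nonzero eigenvalue, it follows that $\rho$ has none.

So $M^\beta=\Gamma(K_{ap})$, which is diffuse unless $K_{ap}=0$. By (8), $vv^*$ is a minimal projection of $M^\beta$. Thus $K_{ap}=0$ and $v$ is unitary. The unit vector $v\Omega v^*$ is $U'$-invariant and lies in the positive cone, so it equals $\Omega'$. Hence $\operatorname{Ad}v$ is a conjugacy. ∎

## 7. Consequences and examples

**Proof of Corollary C.** (1) With infinite multiplicity, the existence of an eigenvalue implies (A1). Apply Theorems A, B(1) and B(3).

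(2) Condition (A1) holds, and $\sigma_c$ is Rajchman. By Lemmas 2.2 and 2.3, $\mathfrak m$ is zero if $\pi_1$ has singular spectrum, and is equivalent to Lebesgue measure otherwise. So the pinned part is exactly the singular part of $\pi_1$. Necessity follows from Theorems A, B(1) and B(2).

Conversely, every nonzero absolutely continuous representation has Lebesgue hull. By Theorem B(3), those of infinite multiplicity all give conjugate flows. Take the free product with the flow of the remaining summand.

(3) Let $\pi_{t_n}\to\chi$ weakly, with $\chi$ injective and $\|\chi\|<1$. Then (A2) holds and $H_{ap}=0$. Since $U_{t_n}\to\mathcal F(\chi)$ weakly, $e_{t_n}$ converges weak\* in $L^\infty(\sigma_\pi)$ to a function $f$. We have $f\ne0$ almost everywhere for $\mu_\pi$, and $|f|<1$ almost everywhere for $\sigma_c$.

Suppose $\mathfrak m_\pi\neq0$. Normalize the measure $Q_0$ of Section 2, with $\kappa=\sigma_c$ and $\theta=\mu_\pi$. This gives random variables $x,y,z$ as in Lemma 2.1(b). By Lemma 2.1(c), $f(x)=f(x)|f(y)|^2$ almost surely, which is impossible. So $\mathfrak m_\pi=0$.

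If the flows are cocycle conjugate, Theorem A provides a conjugacy. Then $K_{ap}=0$, and $\mathfrak m_\rho=0$ by Theorem B(1). Equation (7), with $N=\mathbb C$, now says that every conjugacy carries $H$ onto $K$. Its restriction to $H$ commutes with $J$ and intertwines $\pi$ with $\rho$. So every conjugacy is induced by an orthogonal equivalence $\pi\cong\rho$. The converse is clear. ∎

**Proof of Theorem D.** Sections 4 and 5 apply with $\varepsilon=1$, which gives the first assertion. By Connes' cocycle theorem, every isomorphism $M_\pi\cong M_\rho$ is a cocycle conjugacy of the modular flows. So under (A2), Section 6 makes it state-preserving after composition with an inner automorphism. This proves the second statement in (1).

For the first statement in (1), necessity follows from [HSV, Theorem A], quoted above, and the invariance of the hull. For sufficiency we use [HSV, Theorem 4.1]. It says that if $\Lambda\ne\{0\}$, then $M_\pi$ is isomorphic to the free Araki–Woods factor with spectral measure $\sigma_a*\mu_\pi$ and infinite multiplicity. By (2), this replacement does not change the hull.

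Equivalent hulls give $\sigma_\pi\sim\sigma_\rho$, because $\mu\ll\mathfrak h\ll\sigma$. So $\rho$ has the same group $\Lambda$, and the replacement applies to $\rho$ too. Section 5 now gives $M_\pi\cong M_\rho$.

For (2), the proof of Corollary C(3) applies with $\varepsilon=1$. It shows that every isomorphism is an inner automorphism composed with one induced by an orthogonal equivalence. A state-preserving inner automorphism is implemented by a unitary in the centralizer, which is $\mathbb C$. This identifies $\operatorname{Out}(M_\pi)$. ∎

**Example 7.1 (Cantor measure).** Let $\mu_\pi$ be the law of $\sum_{k\ge1}\pm3^{-k}$, with independent fair signs. For $t_n=2\pi3^n$, the function $e_{t_n}$ does not depend on the first $n$ signs. Its mean is $c=\prod_{k\ge1}\cos(2\pi3^{-k})$, and $0<|c|<1$. So $\pi_{t_n}\to c\cdot1$ weakly, and Corollary C(3) and Theorem D(2) apply. In particular, the multiplicities $1,2,\dots,\infty$ give pairwise non-cocycle-conjugate flows and pairwise nonisomorphic factors. Here $\mathfrak h_\pi\sim\mu_\pi\not\sim\sigma_\pi$.

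**Example 7.2 (generic measures).** Enumerate the rationals as $q_1,q_2,\dots$. Let $O_n$ be the set of symmetric probability measures $\mu$ on $[-1,1]$ for which some $t$ satisfies
$$|\hat\mu(t+q_j)-\tfrac12\hat\mu(q_j)|<1/n\qquad(j\le n).$$
This set is weakly open. To see that it is dense, approximate a given measure by a finitely supported one whose positive atoms are rationally independent and come in close pairs of equal mass. By Kronecker's theorem, some $e_t$ is close to $e^{i\pi/3}$ and $e^{-i\pi/3}$ at the two points of each pair. For $\mu$ in the dense $G_\delta$ set $\bigcap O_n$, the constant $\frac12$ is a weak\* limit of characters. So Corollary C(3) and Theorem D(2) apply.

**Example 7.3 (the hull can exceed the spectral measure).** Lebesgue measure on $[-1,1]$ is one example. For a singular continuous one, put $a_k=10^{-k^2}$. Let $\theta$ be the law of $\sum n_ka_k$, with independent $n_k$ uniform on $\{-2^k,\dots,2^k\}$. Let $\kappa$ be the law of $y=\sum\pm a_k$, and let $\nu$ be the law of $3a_1+\sum_{k\ge2}n_ka_k$.

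Then $\nu\perp\theta+\kappa$, since the supports are disjoint. Whenever the first sign in $y$ is positive,
$$\|\nu\wedge(\delta_y*\theta)\|\ge\frac15\prod_{k\ge2}\Big(1-\frac1{2^{k+1}+1}\Big)>0.$$
By (1), $\nu$ is not singular to the hull of $\theta+\kappa$. By (2) and Theorem B(3), the measure $\theta+\kappa$ and its hull, both taken with infinite multiplicity, give inequivalent representations with conjugate flows. The same holds after adding $\mathbf 1^{\oplus\infty}$. So outside the class treated in [KS], equivalence of representations must be replaced by equivalence of hulls.
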